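\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Self-regularisation of the posterior distribution in emission tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Bayesian approach to emission tomography}

In emission tomography, a detected photon reveals a line through the point where it was emitted, but not the point itself. Recovering the distribution of the emissions, called the activity, is a linear inverse problem with Poisson errors \cite{VSK}. Its difficulty depends on which lines the scanner can record. If all directions are available, the problem is mildly ill-posed. With a limited range of angles it is severely ill-posed \cite{Davison,Natterer}, and singularities that are not tangent to a recorded line are invisible \cite{Quinto}. With interior data in the plane, or with certain smooth positive weights along the lines, the operator is not even injective \cite{Natterer,Boman}.

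The Bayesian approach supplies the missing information through a prior distribution. The prior may favour smooth images \cite{Green}. It may also say little more than that the activity is a nonnegative measure, as the gamma process does \cite{Lo,WI}. We show that, for a large class of activities, the second kind of prior is enough to remove the ill-posedness in all the cases listed above.

\subsection{Self-regularisation and rates of convergence}

Bochkina \cite{Bochkina} studied the posterior distribution in generalised linear inverse problems, with emission tomography as the motivating example. That paper observed that a Poisson sequence model can be \emph{self-regularised}: if the variance decays quickly with the frequency, an ill-posed problem is solved at the parametric rate. It asked whether this happens in practice, what the minimax rates are, and how to attain them adaptively. Faster rates for pixels with zero activity were obtained there and in \cite{BG}, in a fixed dimension.

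The classical rates for tomography do not show this effect. For smooth activities and complete data they are the usual rates of a mildly ill-posed problem \cite{JS,CK}. Contraction of the posterior distribution in linear inverse problems has been studied in \cite{KVZ,Ray,KS}, mostly under Gaussian errors and smoothness assumptions. Results for binned Poisson data are given in \cite{GBD,NS}. Stability of the recovery of a probability measure from its projections is studied in \cite{BobGot,NWS}. Restricted directions are considered in the recent preprint \cite{CW}, which also treats minimax estimation of a measure on a ball from random limited-angle projections.

Two other lines of work are closest to our argument. The first shows that positivity can replace missing measurements when the object consists of a limited number of point sources or pixels \cite{DJHS,MC,PS}. A standard tool there is a nonnegative polynomial that vanishes on the support; see, for instance, \cite{GHJV}. The second is projection theory in geometric measure theory \cite{Marstrand,PeresSchlag}. In particular, Bara\'nski, Gutman and \'Spiewak \cite{BGS} consider a measure on a set of Assouad dimension less than $m$. They prove that almost every projection onto $\R^m$ is injective on a set of full measure, with an inverse that is pointwise H\"older of every order below one. That inverse uses the support and exact data. In our problem the support is unknown and typically uncountable, the data are blurred and noisy, and the true activity has to be distinguished from every other probability measure. We know of no earlier sharp rates in this setting.

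\subsection{Main results of the paper}

{\bf Summary.} Suppose that the detector records $m$ coordinates of each emission point in $\R^d$, so that $m=d-1$ for lines. Suppose also that the activity is carried by an unknown set of dimension $s$. We prove that the problem is self-regularised if $s<m$. The posterior distribution under a fixed gamma process prior then converges at the rate that would be minimax if the emission points were observed directly, up to an arbitrarily small loss in the exponent. This holds however narrow the range of angles is, and it allows attenuated, truncated and curved projections. The threshold is sharp for every scanner that we consider. For limited-angle data the minimax rate jumps there from the direct rate to at best a logarithmic one. In three dimensions, the self-regularised case includes point sources, curves such as thin vessels, and all fractal sets of Assouad dimension below two.

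{\bf Likelihood.} The normalised activity is a probability measure $f$ on the unit ball. A photon emitted at $X\sim f$ is detected in a random view $U$, at the position $\pi(U,X)\in\R^m$ plus a Gaussian error of standard deviation $h$. We write $A_hf$ for the law of this observation. The number of photons is $n$, and $1/n$ plays the role of the noise level.

{\bf Prior.} We use a gamma process, so that $f$ has a Dirichlet process prior. It does not depend on $n$, $h$, $s$, the support or the scanner.

{\bf Main result.} Let $D_r$ be the $L^1$ distance between two measures after smoothing at scale $r$. Suppose that $f$ is carried by a set of Assouad dimension less than $m$, and that $g$ is \emph{any} probability measure on the ball. Theorem~\ref{th:stab} states that, for all $\eta\in(0,1)$ and $N>0$,
\begin{equation}\label{eq:intro}
D_{h^{1-\eta}}(f,g)\le C h^{-\eta}\,\|A_hf-A_hg\|_1+Ch^N .
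\end{equation}
Thus the inversion is almost Lipschitz, almost down to the resolution of the detector. As a consequence, the posterior distribution converges in this distance at the rate $n^{\eta}(nh^s)^{-1/2}$ (Theorem~\ref{th:post}).

{\bf Parametric rate.} When $h=0$, we combine the posterior means at several resolutions. The resulting estimator has Wasserstein risk of order $n^{-1/\max(2,s)}$, again up to an arbitrarily small loss in the exponent, for all $s<m$ simultaneously (Theorem~\ref{th:wass}). For line data in two or three dimensions this is the parametric rate.

{\bf The threshold.} Theorems~\ref{th:lower} and~\ref{th:above} show that these exponents are optimal, and describe what happens when $s>m$. Up to arbitrarily small powers of $h$, the number of photons needed for a fixed small error at resolution $h$ is as follows.
\begin{center}
\begin{tabular}{lcc}
 & $s<m$ & $s>m$\\ \hline
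direct observation & $h^{-s}$ & $h^{-s}$\\
projections, all angles & $h^{-s}$ & $h^{-(2s-m)}$\\
projections, limited angle & $h^{-s}$ & at least $\exp(ch^{-\min(s-m,1)})$
\end{tabular}
\end{center}

{\bf Method.} If $s<m$, a typical recorded line passes near the support only close to its emission point. Even with the support known, this places a photon within distance $r$ only up to an error probability of order $(h/r)^{m-s}$. That is far larger than the remainder in \eqref{eq:intro}. We proceed in three steps. First, we construct a nonnegative weight that almost vanishes on the support and whose nonzero frequencies are all visible to the scanner. By positivity, this reduces the problem to visible test functions. Second, we approximate these by backprojections, damping the lines that meet the support too often. Third, we treat the approximation error as a new test function at a slightly finer scale, and iterate.

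Section~\ref{sec:model} sets up the model and Section~\ref{sec:dist} the distances. Section~\ref{sec:below} contains the results for $s<m$. Section~\ref{sec:above} contains the lower bounds and the case $s\ge m$. A discussion follows in Section~\ref{sec:disc}, and the proofs are collected in the appendix.

\section{Model formulation}\label{sec:model}

\subsection{Tomographic inverse problems with Poisson errors}

Let $1\le m<d$. Denote by $B$ and $B'$ the closed balls in $\R^d$ of radii $1$ and $2$ centred at the origin, and by $\PP$ the set of probability measures on $B$. We write $G_t$ for the density of $\mathcal N(0,t^2I)$, on $\R^d$ or on $\R^m$.

A \emph{scanner} consists of three known objects. The views form a compact smooth manifold $\U$, with a smooth positive probability measure $du$. The map $\pi:\U\times B'\to\R^m$ gives the position on the detector. The probability density $p(\cdot\mid x)$ describes the view in which a photon emitted at $x$ is detected. For $f\in\PP$, one observation $(U,Z)$ is generated by
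\begin{equation}\label{eq:model}
X\sim f,\qquad U\mid X\sim p(\cdot\mid X),\qquad Z\mid U,X\sim\mathcal N(\pi(U,X),h^2I_m).
\end{equation}
For $h>0$ its density is
$$
A_hf(u,z)=\int p(u\mid x)\,G_h(z-\pi(u,x))\,f(dx).
$$
The case $h=0$ is that of a perfect detector.

If the detected activity is a finite measure $F$ and the exposure is $1/\tau$, the observations form a Poisson process with intensity $A_hF/\tau$. Given their number $n$, they are an independent sample $Y=((U_i,Z_i))_{i\le n}$ from \eqref{eq:model} with $f=F/F(B)$. All our results are conditional on $n$, and we assume $n\ge3$.

\subsection{Bayesian formulation}

Let $\nu_0$ be a finite measure on $B$ with Lebesgue density bounded away from zero. We give $F$ the gamma process prior with shape measure $\nu_0$. Then $f$ is independent of $F(B)$, and its law $\Pi$ is the Dirichlet process with base measure $\nu_0$. The Poisson likelihood factorises in the same way. Hence, for $h>0$, the posterior distribution of the normalised activity is
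$$
\mu_{\rm post}(dg)=\Pi(dg\mid Y)\propto\prod_{i=1}^nA_hg(U_i,Z_i)\,\Pi(dg).
$$
From now on $f$ is the true value, and $\E_f$ is the expectation under it.

\section{Distances and dimension}\label{sec:dist}

The distance at resolution $r>0$ is
$$
D_r(f,g)=\|G_r*(f-g)\|_1 .
$$
It is a metric on $\PP$, bounded by $2$ and nonincreasing in $r$. We also use the Wasserstein distance. On $\PP$ it can be written as $W_1(f,g)=\|f-g\|_{\rm BL}$, where $\|\mu\|_{\rm BL}$ is the supremum of $\int\psi\,d\mu$ over $1$-Lipschitz functions with $|\psi|\le1$.

As in \cite{HP,Bochkina}, convergence of the posterior distribution is measured in the Ky Fan metric.

\begin{definition}
Let $\rho_{\rm P}$ be the Prokhorov metric for distributions on $(\PP,D_r)$. We set
$$
\rho_{{\rm K},r}(\mu_{\rm post},\delta_f)=\inf\{\varepsilon>0:\ \mathbb P_f(\rho_{\rm P}(\mu_{\rm post},\delta_f)>\varepsilon)<\varepsilon\}.
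$$
\end{definition}

By Markov's inequality, this distance is at most $\varepsilon$ whenever
\begin{equation}\label{eq:kyfan}
\E_f\,\Pi(g:\ D_r(f,g)>\varepsilon\mid Y)<\varepsilon^2 .
\end{equation}

\begin{definition}
For $s>0$ and $C_0\ge1$, let $\SC(s,C_0)$ be the family of nonempty compact sets $S\subset B$ with the following property. For all $0<\rho\le R$, the intersection of $S$ with any ball of radius $R$ can be covered by at most $C_0(R/\rho)^s$ balls of radius $\rho$. Let $\FF(s,C_0)$ be the set of $f\in\PP$ whose support belongs to $\SC(s,C_0)$.
\end{definition}

The infimum of the $s$ for which this holds with some $C_0$ is the Assouad dimension of $S$. Examples are finite unions of compact $s$-dimensional $C^1$ submanifolds, which may intersect, and self-similar sets of dimension $s$ satisfying the open set condition. Nothing is assumed about how $f$ is distributed on its support.

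Throughout, $C$ and $c$ denote positive constants that may change from line to line. They may depend on the scanner, the prior and the fixed parameters $s,C_0,\eta,N$, but not on $n$, $h$, $r$, $f$ or $g$. In upper bounds they do not depend on $S$ either.

\section{Rates of convergence below the critical dimension}\label{sec:below}

\subsection{Assumptions on the scanner}\label{sec:assume}

Let $L(u,x)$ be the $m\times d$ Jacobian matrix of $\pi(u,x)$ with respect to $x$.

{\bf Smoothness.} The map $\pi$ is $C^\infty$. The function $p$ is Borel and is $C^\infty$ in $x$. It is bounded on $\U\times B'$, and so is each of its derivatives in $x$.

{\bf Transversality.} For all distinct $x\in B'$, $y\in B$ and all $t>0$,
$$
\int p(u\mid x)\,I\big(|\pi(u,x)-\pi(u,y)|\le t\big)\,du\le C\,(t/|x-y|)^m .
$$

{\bf Open aperture.} For every $y\in B$ there is $u_0\in\U$ with three properties. The function $p$ is bounded away from zero near $(u_0,y)$. The matrix $L(u_0,y)$ has rank $m$. The map $(u,\zeta)\mapsto L(u,y)^T\zeta$ from $\U\times\R^m$ to $\R^d$ is a submersion at $(u_0,\zeta)$ for every $\zeta\neq0$.

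The second assumption is the usual transversality condition of projection theory \cite{PeresSchlag}. The third says that each point is seen from an open set of directions, which may be arbitrarily small and may depend on the point. We do not assume that $A_h$ is injective, or that all singularities are visible. Examples are given in Section~\ref{sec:examples}.

\subsection{Rates of convergence}

Our main result is deterministic.

\begin{theorem}\label{th:stab}
Let the assumptions of Section~\ref{sec:assume} hold, and let $s<m$, $\eta\in(0,1)$ and $N>0$. There is $C$ such that, for all $S\in\SC(s,C_0)$, all $f,g\in\PP$ and all $h\in(0,1]$,
$$
D_{h^{1-\eta}}(f,g)\le Ch^{-\eta}\big\{\|A_hf-A_hg\|_1+f(B\setminus S)\big\}+Ch^N .
$$
\end{theorem}

Only one of the two measures has to be concentrated on a small set. The inequality therefore applies to every draw from the posterior distribution, and the prior needs no information about $S$.

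\begin{theorem}\label{th:post}
Consider the Bayesian model of Section~\ref{sec:model} under the assumptions of Section~\ref{sec:assume}. Let $s<m$ and $\eta\in(0,1)$. For all $n$, all $0<h\le n^{-\eta}$ and all $f\in\FF(s,C_0)$, we have, with $r=h^{1-\eta}$,
$$
\rho_{{\rm K},r}(\mu_{\rm post},\delta_f)\le Cn^{\eta}(nh^s)^{-1/2}.
$$
The same bound holds for $\E_fD_r(\bar g,f)$, where $\bar g$ is the posterior mean.
\end{theorem}

The support occupies at most $Ch^{-s}$ cells of size $h$. Apart from the factor $n^\eta$, the bound is the error of a histogram of the unobserved points $X_1,\dots,X_n$.

Now let $h=0$ and fix $\eta\in(0,1)$. Put $h_j=2^{-j}n^{-\eta}$ and $r_j=h_j^{1-\eta}$ for $0\le j\le J$, where $J$ is the largest index with $h_J\ge1/n$. Adding Gaussian noise to the $Z_i$ gives a sample from $A_{h_j}f$. Let $\bar g_j$ be the corresponding posterior mean. We take one frequency band from each of these means,
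\begin{equation}\label{eq:glue}
\tilde f=G_{r_0}*\bar g_0+\sum_{j=1}^J(G_{r_j}-G_{r_{j-1}})*\bar g_j ,
\end{equation}
and let $\hat f$ be an element of $\PP$ closest to $\tilde f$ in the norm $\|\cdot\|_{\rm BL}$. This estimator does not depend on $s$ or $C_0$.

\begin{theorem}\label{th:wass}
Let $h=0$ and let the assumptions of Section~\ref{sec:assume} hold. For every $s<m$ and every $C_0$,
$$
\sup_{f\in\FF(s,C_0)}\E_fW_1(\hat f,f)\le C\,n^{-1/\max(2,s)+(m+2)\eta}.
$$
\end{theorem}

The exponent $1/\max(2,s)$ is that of the empirical measure of directly observed points \cite{Dudley,WB}.

\subsection{Examples of scanners}\label{sec:examples}

{\bf Projections.} Let $\U$ be the set of $d\times m$ matrices with orthonormal columns, with the uniform measure, and let $\pi(u,x)=u^Tx$. This gives the X-ray transform for $m=d-1$ and the Radon transform for $m=1$. For a unit vector $v$, the variable $|u^Tv|^2$ has the ${\rm Beta}(m/2,(d-m)/2)$ distribution. Hence transversality holds for every bounded $p$, and for all $x,y\in\R^d$ when $p\equiv1$. The map $(u,\zeta)\mapsto u\zeta$ is a submersion for $\zeta\ne0$, as one sees by rotating $u$ and rescaling $\zeta$. Only the smoothness and local positivity of $p$ remain to be checked.

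\begin{enumerate}
\item \emph{Limited angle.} Let $p(u\mid x)=p(u)$ be any bounded density that is bounded away from zero on some open set.
\item \emph{Attenuation.} Let $p(u\mid x)\propto\varrho(u,x)$, where the detection probability $\varrho$ is known, smooth and positive. For $d=2$ this includes single photon emission tomography with smooth attenuation. Here $F$ is the activity multiplied by the known sensitivity $\int\varrho(u,x)\,du$.
\item \emph{Interior data.} Let $p(u\mid x)\propto\chi(u^Tx)$, where $\chi\ge0$ is smooth, $\chi(0)>0$, and $\chi$ has arbitrarily small support. Only lines or planes passing near the origin are recorded, yet the theorems concern the activity in the whole of $B$.
\end{enumerate}

{\bf Spheres.} Let $\U$ be the sphere of radius $3$, let $m=1$ and let $\pi(u,x)=|x-u|$. Take any $p(u)$ as in the first example. The inequality $|\pi(u,x)-\pi(u,y)|\le t$ confines $u$ to within $5t/|x-y|$ of the bisecting hyperplane of $x$ and $y$. This hyperplane meets $B'$, so transversality holds. The map $u\mapsto(y-u)/|y-u|$ is a diffeomorphism onto the unit sphere, which gives the submersion property.

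\section{Optimality and rates above the critical dimension}\label{sec:above}

The lower bounds hold even when the support is known. We write $\PP(S)$ for the probability measures on $S$. Infima are taken over all estimators.

\begin{theorem}\label{th:lower}
Let $0<s\le d$ and $c_0>0$. Suppose that, for all small $t$, the compact set $S\subset B$ contains at least $c_0t^{-s}$ points at mutual distances at least $t$. Let the scanner satisfy the smoothness assumption. Then, for all $n$, all $h\in[0,1]$ and all small enough $r$,
\begin{align*}
\inf_{\hat f}\sup_{f\in\PP(S)}\E_fD_r(\hat f,f)&\ge c\min\Big\{1,\Big(\frac{\max(r^{-s},\,r^{-2s}h^m)}{n}\Big)^{1/2}\Big\},\\
\inf_{\hat f}\sup_{f\in\PP(S)}\E_fW_1(\hat f,f)&\ge c\,n^{-1/\max(2,s)} .
\end{align*}
The bounds with $h=0$ also hold when $X_1,\dots,X_n$ are observed.
\end{theorem}

For large enough $C_0$, the family $\SC(s,C_0)$ contains such a set, for instance a rescaled product of $d$ Cantor sets with ratio $2^{-d/s}$. Hence Theorems~\ref{th:post} and~\ref{th:wass} are minimax up to arbitrarily small powers of $n$. If $s>m$ and $r$ is comparable to $h$, the first bound exceeds the direct rate by the factor $h^{-(s-m)/2}$, until it reaches a constant. So no scanner is self-regularised above dimension $m$.

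The last theorem shows that this factor is correct for complete data, and that limited-angle data lose much more.

\begin{theorem}\label{th:above}
Consider the projections $\pi(u,x)=u^Tx$.
\begin{enumerate}
\item Let $p\equiv1$ and $m\le s\le d$. For $\max(2h,1/n)\le r\le1$,
$$
\inf_{\hat f}\sup_{f\in\FF(s,C_0)}\E_fD_r(\hat f,f)\le C(\log n)^{d+1}(nr^{2s-m})^{-1/2}.
$$
\item Let $p(u\mid x)=p(u)$. Suppose that there are an $m$-dimensional subspace $V$ and $c_1>0$ such that $|u^Tv|\ge c_1|v|$ for all $v\in V$ whenever $p(u)>0$. Let $s>m$ and $\gamma=\min(s-m,1)$. If $C_0$ is large enough, there is $S\in\SC(s,C_0)$ such that, for all $n$ and $h\ge0$,
$$
\inf_{\hat f}\sup_{f\in\PP(S)}\E_fW_1(\hat f,f)\ge c(\log n)^{-1/\gamma}.
$$
Moreover, the minimax risk in $D_r$ is at least $c$ for all $r\le c(\log n)^{-1/\gamma}$.
\end{enumerate}
\end{theorem}

For lines, the condition in the second part says that the recorded directions make an angle of at most some $\vartheta<\pi/2$ with a fixed axis. In the plane it holds as soon as an interval of angles is missing.

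\section{Discussion}\label{sec:disc}

Self-regularisation does occur in the tomography problem that motivated \cite{Bochkina}, and it can overcome severe ill-posedness and even a lack of injectivity. The mechanism differs from that of the sequence model. Here the activity vanishes on most of the space and the intensity is negligible on most lines, so the true parameter lies on the boundary of the parameter set. In this sense our results are an infinite dimensional counterpart of the boundary effect in \cite{Bochkina,BG}.

Several questions remain. Our upper bounds for $s<m$ lose a factor $n^\eta$, and we do not track how the constants depend on $\eta$ or on the aperture. The case $s=m$ with incomplete data is not covered. The estimator in Theorem~\ref{th:wass} combines several posterior distributions, and we do not know whether a single Dirichlet process posterior attains the same Wasserstein rate. The estimator in the first part of Theorem~\ref{th:above} is neither Bayesian nor adaptive. Finally, Theorem~\ref{th:stab} tolerates a diffuse background only when its mass is small.

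\newpage
\appendix

\section{Appendix: proofs}

We write $\br z=(1+|z|^2)^{1/2}$ and $\hat b(\xi)=\int b(v)e^{-i\xi\cdot v}dv$. The closed ball with centre $x$ and radius $t$ is $B(x,t)$. The backprojection of a function $\phi$ on $\U\times\R^m$ is
$$
R^*\phi(x)=\int p(u\mid x)\,\phi(u,\pi(u,x))\,du,\qquad x\in B'.
$$
Convolutions and derivatives of such functions $\phi$ act on the second variable. For bounded $\phi$,
\begin{equation}\label{eq:adj}
\int R^*(G_h*\phi)\,d(f-g)=\iint\phi\,(A_hf-A_hg)\,dz\,du .
\end{equation}

On each of $\R^d$ and $\R^m$ we fix a real even Schwartz function $\theta$ such that $\hat\theta$ is supported in the unit ball and equals one near the origin. Let $\theta_t$ be its dilation by $t$, normalised to have integral one. All moments of $\theta$ of positive order vanish. By Taylor's formula, every bounded smooth function $\psi$ and every integer $J\ge1$ satisfy
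\begin{equation}\label{eq:smooth}
\|\psi-\theta_t*\psi\|_\infty\le C_J\,t^J\max_{|\alpha|=J}\|\partial^\alpha\psi\|_\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{th:stab}}

Throughout this subsection $s<m$ and $S\in\SC(s,C_0)$. We set
$$
a=\frac{2m}{m-s},\qquad \lambda=\frac{m-s}{m+2}.
$$
The first lemma gives a trigonometric polynomial that almost vanishes on a piece of $S$ and has widely spaced frequencies in a prescribed subspace.

\begin{lemma}\label{lem:poly}
Let $y\in S$, $r>0$ and $K\ge1$. Let $J\ge1$ be an integer and let $V\subset\R^d$ be an $m$-dimensional subspace. There is $P(v)=\sum_{\xi\in\Xi}c_\xi e^{i\xi\cdot v}$ with $\sum|c_\xi|^2=1$ such that:
\begin{enumerate}
\item the set $\Xi\subset V\cap B(0,C_JK^a)$ has at most $C_JK^{ma}$ points, at mutual distances at least $K$;
\item $|P((x-y)/r)|^2\le C_JK^{ma-2J}$ for all $x\in S\cap B(y,2r)$.
\end{enumerate}
\end{lemma}

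\begin{proof}
Cover the set $\{(x-y)/r:\ x\in S\cap B(y,2r)\}$ by $k\le CK^{as}$ balls of radius $K^{-a}$. Put $\ell=\lceil Jk^{1/m}\rceil$. Since $as/m=a-2$, we have $\ell\le C_JK^{a-2}$. In orthonormal coordinates on $V$, let $\Xi=K\{0,\dots,\ell\}^m$. This set has the first property.

The value $P(v)$ depends only on the projection of $v$ onto $V$. Requiring all derivatives of $P$ of order less than $J$ to vanish at the $k$ centres therefore imposes at most $kJ^m<(\ell+1)^m$ homogeneous linear conditions. There is a nonzero solution, which we normalise. Its directional derivatives of order $J$ are bounded by $(\#\Xi)^{1/2}(\sqrt m\,K\ell)^J$. As $K\ell K^{-a}\le C_J/K$, Taylor's formula gives the second property.
\end{proof}

The second lemma is a filtered backprojection formula for the scanner linearised at a point. It applies to wave packets with frequency in a visible subspace.

\begin{lemma}\label{lem:fbp}
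For each $y\in B$ there is an $m$-dimensional subspace $V_y$ with the following property. Let $b$ be a smooth function supported in $B(0,2)$, and let $\xi_0\in V_y$ with $|\xi_0|\ge1$. Then there is a function $\phi_0(u,z)$, vanishing unless $p(u\mid y)\ge c$, such that
\begin{align}
|\partial^\beta\phi_0(u,z)|&\le C_\beta|\xi_0|^{d+|\beta|}\br z^{-m-1},\label{eq:fbp1}\\
\Big|\int\phi_0(u,L(u,y)v)\,du-b(v)e^{i\xi_0\cdot v}\Big|&\le C_J|\xi_0|^{-J}\label{eq:fbp2}
\end{align}
for all $\beta$, $J$ and $v\in\R^d$. The constants are uniform in $y$ and $\xi_0$. They depend on $b$ only through bounds on its derivatives.
\end{lemma}

\begin{proof}
By compactness it is enough to treat $y$ in a neighbourhood of a given $y_0\in B$. Let $u_0$ be the view given for $y_0$ by the open aperture assumption. The submersion property is invariant under rescaling of $\zeta$, and the unit sphere is compact. Hence all three parts of that assumption persist for $(u,y)$ in an open set $\U_0\times O$ containing $(u_0,y_0)$. Choose a smooth $w\ge0$ with compact support in $\U_0$ and $w(u_0)>0$. Let $V_y$ be the range of $L(u_0,y)^T$.

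The map $(u,\zeta,y)\mapsto(L(u,y)^T\zeta,y)$ is a submersion from $\U_0\times(\R^m\setminus\{0\})\times O$ to $(\R^d\setminus\{0\})\times O$. It is proper when $u$ is restricted to the support of $w$, because $|L(u,y)^T\zeta|$ is then comparable to $|\zeta|$, locally uniformly in $y$. Integrate along its fibres. This shows that the image of $w(u)\,du\,d\zeta$ under $(u,\zeta)\mapsto L(u,y)^T\zeta$ has a density $H_y(\xi)$ that is smooth in $(\xi,y)$ for $\xi\ne0$. The density is homogeneous of degree $m-d$ and positive on $V_y\setminus\{0\}$. So, for $y$ in a compact neighbourhood of $y_0$ and some $c_*\in(0,1)$,
$$
H_y(\xi)\ge c_*|\xi|^{m-d}\qquad\text{whenever }\xi\ne0,\ {\rm dist}(\xi,V_y)\le c_*|\xi| .
$$

Let $\Phi(\xi)=\hat b(\xi-\xi_0)\,\hat\theta\big(4(\xi-\xi_0)/(c_*|\xi_0|)\big)$. Its support lies in this cone, and $|\xi|$ is comparable to $|\xi_0|$ there. Define
$$
\phi_0(u,z)=(2\pi)^{-d}\,w(u)\int_{\R^m}\frac{\Phi}{H_y}\big(L(u,y)^T\zeta\big)\,e^{i\zeta\cdot z}\,d\zeta .
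$$
Each derivative of $\Phi/H_y$ is bounded by a constant times $|\xi_0|^{d-m}$, and the integral extends over $|\zeta|\le C|\xi_0|$. Integrating by parts $m+1$ times gives \eqref{eq:fbp1}. By the definition of $H_y$,
$$
\int\phi_0(u,L(u,y)v)\,du=(2\pi)^{-d}\int\Phi(\xi)e^{i\xi\cdot v}d\xi .
$$
Since $\hat b$ decays rapidly, $\|\Phi-\hat b(\cdot-\xi_0)\|_1\le C_J|\xi_0|^{-J}$. This gives \eqref{eq:fbp2}.
\end{proof}

Now fix $f,g\in\PP$ and $h\in(0,1]$, and write
$$
\mu=f-g,\qquad\Delta=\|A_hf-A_hg\|_1,\qquad T(r)=\|\theta_r*\mu\|_1 .
$$
Note that $T(r)\le C$. The next proposition bounds $T$ at one scale by the data and by $T$ at a slightly finer scale.

\begin{proposition}\label{prop:step}
Fix $\kappa,N>0$ and put $Q=h^{-\kappa}$. If $Q^2h\le r\le1$ and $1\le\Lambda\le1/h$, then
$$
T(r)\le C\Big\{Q\Lambda\Delta+Qf(B\setminus S)+Q^2(r^\lambda+\Lambda^{-\lambda})\,T(r/Q^2)+h^N\Big\}.
$$
The constant may depend on $\kappa$ and $N$, but not on $\Lambda$.
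\end{proposition}

\begin{proof}
Define $K$ by $Q=K^{(m+d)a}$. Both $K$ and $Q$ are fixed positive powers of $1/h$. So $K^{-J}$ and $Q^{-J}$ are at most any prescribed power of $h$ when $J$ is a large enough constant.

By duality, $T(r)$ is the supremum of $\int\psi\,d\mu$ over the functions $\psi=\theta_r*\psi_0$ with $|\psi_0|\le1$. Call these functions admissible. They satisfy $\|\partial^\alpha\psi\|_\infty\le C_\alpha r^{-|\alpha|}$, and the constant $1$ is one of them.

\medskip
{\bf 1. Reduction to visible frequencies.}
Let $\mathcal Y$ be a maximal subset of $S$ with mutual distances at least $r$. Covering by balls of radius $r/3$ shows that
\begin{equation}\label{eq:count}
\#(\mathcal Y\cap B(x,tr))\le Ct^s\qquad(x\in\R^d,\ t\ge1).
\end{equation}
The balls $B(y,r)$, $y\in\mathcal Y$, cover $S$, and their doubles have bounded overlap. Hence there are smooth $k_y\ge0$ supported in $B(y,2r)$, with $\|\partial^\alpha k_y\|_\infty\le C_\alpha r^{-|\alpha|}$, whose sum is at most one everywhere and equals one on $S$.

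Let $P_y$ be given by Lemma~\ref{lem:poly} with the subspace $V_y$ of Lemma~\ref{lem:fbp}, and put
$$
\omega(x)=1-\sum_{y\in\mathcal Y}k_y(x)\Big(1-\big|P_y((x-y)/r)\big|^2\Big).
$$
Then $0\le\omega\le CQ$ everywhere. Taking $J$ large in Lemma~\ref{lem:poly} gives $\omega\le Ch^N$ on $S$. Since $f$ and $g$ are probability measures, every admissible $\psi$ satisfies
$$
\Big|\int\psi\omega\,d\mu\Big|\le C\int\omega\,d(f+g)=C\Big\{2\int\omega\,df+\int(1-\omega)\,d\mu\Big\}.
$$
This is where positivity is used. It follows that
\begin{equation}\label{eq:reduce}
T(r)\le C\sup_{\psi\ {\rm admissible}}\Big|\int\psi(1-\omega)\,d\mu\Big|+CQf(B\setminus S)+Ch^N .
\end{equation}

Fix an admissible $\psi$ and let $\Psi=\psi(1-\omega)$. Then $\Psi(x)=\sum_y\Psi_y((x-y)/r)$, where
$$
\Psi_y(v)=b_y(v)\big(1-|P_y(v)|^2\big),\qquad b_y(v)=(\psi k_y)(y+rv).
$$
The functions $b_y$ are supported in $B(0,2)$, and their derivatives of each order are uniformly bounded. The constant term of $|P_y|^2$ equals one. Therefore $1-|P_y|^2$ is a linear combination of exponentials with frequencies $\xi_0\in V_y$ satisfying $K\le|\xi_0|\le CK^a$. The absolute values of its coefficients sum to at most $CK^{ma}$. In particular,
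\begin{equation}\label{eq:Psi}
\|\partial^\alpha\Psi\|_\infty\le C_\alpha Q(Q/r)^{|\alpha|}.
\end{equation}

\medskip
{\bf 2. Approximation by a backprojection.}
Apply Lemma~\ref{lem:fbp} to each exponential and sum. Take $J$ so large in \eqref{eq:fbp2} that $K^{ma-J}\le h\le r$. We obtain functions $\phi_y$ with
\begin{equation}\label{eq:phiy}
|\partial^\beta\phi_y(u,z)|\le C_\beta Q^{1+|\beta|}\br z^{-m-1},\qquad
\Big|\int\phi_y(u,L(u,y)v)\,du-\Psi_y(v)\Big|\le Cr .
\end{equation}
Since $\phi_y(u,\cdot)$ vanishes unless $p(u\mid y)\ge c$, we may define
$$
\phi(u,z)=\sum_{y\in\mathcal Y}\frac{1}{p(u\mid y)}\,\phi_y\Big(u,\frac{z-\pi(u,y)}{r}\Big).
$$
Fix $x\in B'$ and write $v=(x-y)/r$. The contribution of $y$ to $R^*\phi(x)$ is
$$
I_y=\int\frac{p(u\mid x)}{p(u\mid y)}\,\phi_y\Big(u,\frac{\pi(u,x)-\pi(u,y)}{r}\Big)du .
$$
Let $R=2r^{-1/(m+2)}$, and suppose first that $|v|\le R$. The ratio of the densities is $1+O(r|v|)$, and the second argument of $\phi_y$ is $L(u,y)v+O(r|v|^2)$. By \eqref{eq:phiy}, $|I_y-\Psi_y(v)|\le CQ^2rR^2$. There are at most $CR^s$ such points $y$.

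For every $y$, transversality applied with $t=2^jr$, $j\ge0$, gives
\begin{equation}\label{eq:trans}
\int p(u\mid x)\,\Big\langle\frac{\pi(u,x)-\pi(u,y)}{r}\Big\rangle^{-m-1}du\le C\br v^{-m}.
\end{equation}
So, if $|v|>R$, then $|I_y|\le CQ|v|^{-m}$, while $\Psi_y(v)=0$. By \eqref{eq:count} and $s<m$, these terms sum to at most $CQR^{s-m}$. Both $rR^{2+s}$ and $R^{s-m}$ are constant multiples of $r^\lambda$. Thus
\begin{equation}\label{eq:approx}
\sup_{B'}|\Psi-R^*\phi|\le CQ^2r^\lambda .
\end{equation}

\medskip
{\bf 3. Damping high multiplicities.}
The function $\phi$ can be large where many points of $\mathcal Y$ have nearly the same image. We count such points by
$$
M(u,z)=\sum_{y\in\mathcal Y}\Big\langle\frac{z-\pi(u,y)}{r}\Big\rangle^{-m-1}.
$$
We have $|\partial^\beta M|\le C_\beta r^{-|\beta|}M$ and $|\partial^\beta\phi|\le C_\beta Q(Q/r)^{|\beta|}M$. We claim that
\begin{equation}\label{eq:mult}
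\sup_{B'}R^*(M^{1+\lambda})\le C .
\end{equation}
Fix $x\in B'$. Write $M(u,\pi(u,x))=\sum_{j\ge0}M_j(u)$, where $M_j$ collects the points $y$ with $2^j\le\br{(x-y)/r}<2^{j+1}$. By \eqref{eq:count} and \eqref{eq:trans}, $M_j\le C2^{js}$ and $\int M_j\,p(u\mid x)\,du\le C2^{j(s-m)}$. Hence
$$
\int M_j^{1+\lambda}\,p(u\mid x)\,du\le C2^{j(s-m+\lambda s)} .
$$
The exponent is negative, so Minkowski's inequality proves \eqref{eq:mult}.

Put $\tilde\phi=\phi/(1+M/\Lambda)$. By the bound on the derivatives of $M$, the derivative of order $\beta$ of $(1+M/\Lambda)^{-1}$ is at most $C_\beta r^{-|\beta|}(1+M/\Lambda)^{-1}$ in absolute value. Therefore
\begin{equation}\label{eq:tilde}
|\partial^\beta\tilde\phi|\le C_\beta Q\Lambda(Q/r)^{|\beta|} .
\end{equation}
Also $|\phi-\tilde\phi|\le CQM\min(1,M/\Lambda)\le CQ\Lambda^{-\lambda}M^{1+\lambda}$.

Let $\chi$ be a fixed smooth function that equals one on $B$ and is supported in the interior of $B'$. Put $\mathcal E=\chi\cdot(\Psi-R^*\tilde\phi)$. By \eqref{eq:approx} and \eqref{eq:mult},
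\begin{equation}\label{eq:err}
\|\mathcal E\|_\infty\le CQ^2(r^\lambda+\Lambda^{-\lambda}).
\end{equation}

\medskip
{\bf 4. Conclusion.}
We have $\int\Psi\,d\mu=\int\mathcal E\,d\mu+\int R^*\tilde\phi\,d\mu$.

By \eqref{eq:Psi}, \eqref{eq:tilde} and the smoothness assumption, $\|\partial^\alpha\mathcal E\|_\infty\le C_\alpha Q\Lambda(Q/r)^{|\alpha|}$. By \eqref{eq:smooth}, replacing $\mathcal E$ by $\theta_{r/Q^2}*\mathcal E$ causes a uniform error of at most $C_J\Lambda Q^{1-J}$. This is at most $Ch^N$ for large $J$. Hence
$$
\Big|\int\mathcal E\,d\mu\Big|\le\|\mathcal E\|_\infty\,T(r/Q^2)+Ch^N .
$$

Since $h\le r/Q^2$, the same argument gives $\|\tilde\phi-\theta_h*\tilde\phi\|_\infty\le Ch^N$. On $\R^m$ we can write $\theta_h=G_h*\theta'_h$, where $\theta'$ is the Schwartz function with Fourier transform $\hat\theta(\zeta)e^{|\zeta|^2/2}$. By \eqref{eq:adj} and \eqref{eq:tilde},
$$
\Big|\int R^*\tilde\phi\,d\mu\Big|\le\|\theta'\|_1\|\tilde\phi\|_\infty\,\Delta+Ch^N\le CQ\Lambda\Delta+Ch^N .
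$$
The last two bounds, together with \eqref{eq:err} and \eqref{eq:reduce}, prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
The statement becomes stronger as $\eta$ decreases, so we may assume $\eta\le1/2$. Choose
$$
J_0=\Big\lceil\frac{4N}{\lambda\eta}\Big\rceil,\qquad
\kappa=\min\Big\{\frac{\lambda\eta}{8},\frac{\eta}{2J_0+1}\Big\},\qquad
Q=h^{-\kappa},\qquad\Lambda=h^{-\eta/2}.
$$
Let $r=h^{1-\eta}$ and $t_j=rQ^{-1-2j}$. For $0\le j<J_0$ we have $Q^2h\le t_j\le1/\Lambda$. Moreover, $Q\Lambda\le h^{-\eta}$ and $Q^2\Lambda^{-\lambda}\le h^{\lambda\eta/4}$. Proposition~\ref{prop:step} gives
$$
T(t_j)\le Ch^{-\eta}\{\Delta+f(B\setminus S)\}+Ch^N+Ch^{\lambda\eta/4}\,T(t_{j+1}),\qquad0\le j<J_0 .
$$
The number of steps does not depend on $h$, and $T(t_{J_0})\le C$. Iterating, we obtain
$$
T(t_0)\le Ch^{-\eta}\{\Delta+f(B\setminus S)\}+Ch^N .
$$
Finally, $D_r(f,g)$ is the supremum of $\int\psi\,d\mu$ over $\psi=G_r*\psi_0$ with $|\psi_0|\le1$. By \eqref{eq:smooth} with $J$ large, these functions satisfy $\|\psi-\theta_{t_0}*\psi\|_\infty\le C_JQ^{-J}\le Ch^N$. Hence $D_r(f,g)\le T(t_0)+Ch^N$.
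\end{proof}

\subsection{Proofs of Theorems~\ref{th:post} and~\ref{th:wass}}

We first bound the error in $A_hf$, and then apply Theorem~\ref{th:stab}, following the general scheme of \cite{KS}. The first step uses standard tools: moment matching, as in \cite{GV}, and an inequality of Le Cam, discussed in \cite{Kleijn}. We give the details because the bound has to be uniform in $h$ and $S$.

\begin{proposition}\label{prop:forward}
Let $\eta\in(0,1)$, $0<h\le1$, $nh^s\ge1$ and $f\in\FF(s,C_0)$. Then
$$
\E_f\,\Pi\big(g:\ \|A_hg-A_hf\|_1>Cn^{\eta/2}(nh^s)^{-1/2}\ \big|\ Y\big)\le C/n .
$$
\end{proposition}

\begin{proof}
Note that $\log(1/h)\le C\log n$. By the smoothness assumption, $\|\partial_x^\alpha A_h\delta_x\|_1\le C_\alpha h^{-|\alpha|}$.

{\bf 1. Discretisation.} Let $t=hn^{-\eta/(2s)}$. Partition the support of $f$ into at most $Ct^{-s}$ Borel cells of diameter at most $2t$. By Carath\'eodory's theorem, the restriction of $f$ to a cell has the same moments of degree less than $J$ as a nonnegative measure with at most $J^d+1$ atoms in the closure of that cell. Take $J\ge6s/\eta$, and let $f'$ be the sum of these measures. Taylor's formula gives
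$$
\|A_hf-A_hf'\|_1\le C(t/h)^J\le Cn^{-3}.
$$
Allowing zero weights, we can write $f'=\sum_{i\le k}w_i\delta_{x_i}$ with $k=\lceil Cn^{\eta/2}h^{-s}\rceil\le Cn^2$.

{\bf 2. Prior mass.} Let $\varkappa=\nu_0(B)$. By \cite{Seth}, under $\Pi$ we have $g=\sum_iV_i\prod_{j<i}(1-V_j)\,\delta_{X_i'}$, with independent $V_i\sim{\rm Beta}(1,\varkappa)$ and $X_i'\sim\nu_0/\varkappa$. Write $w_i=v_i\prod_{j<i}(1-v_j)$ with $v_i\in[0,1]$ and $v_k=1$, and let $\delta=hn^{-5}$.

The event that $|V_i-v_i|\le\delta$ and $|X_i'-x_i|\le\delta$ for all $i\le k$ has probability at least $(c\delta^{d+\max(1,\varkappa)})^k$. Each sequence of weights is the law of the first success in independent trials. Coupling the trials shows that, on this event, the two sequences are within $2k\delta$ in $\ell^1$. Hence $\|A_hg-A_hf'\|_1\le2k\delta+C\delta/h\le Cn^{-3}$. So the set $\mathcal B=\{g:\|A_hg-A_hf\|_1\le Cn^{-3}\}$ satisfies $\Pi(\mathcal B)\ge\exp(-Ck\log n)$.

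{\bf 3. Tests.} Let $\mathcal G$ be the set of $g\in\PP$ that give mass at least $1-1/n$ to some $k'$ points. Markov's inequality for $\prod_{j\le k'}(1-V_j)$ gives $\Pi(\mathcal G^c)\le n(\varkappa/(1+\varkappa))^{k'}$. We can therefore choose $k'\le Ck\log n$ such that $\Pi(\mathcal G^c)\le\Pi(\mathcal B)/n$.

Round the locations to accuracy $h/n$ and the weights to accuracy $1/n$ in $\ell^1$. This yields a family $\mathcal Q$ of probability densities, with $\log\#\mathcal Q\le Ck\log^2n$, which approximates every $A_hg$, $g\in\mathcal G$, to within $C/n$ in $L^1$. Put $\varepsilon=C_2(k/n)^{1/2}\log n$ with $C_2$ large, so that $C/n\le\varepsilon/8$.

Let $E_q=\{q>A_hf\}$ for $q\in\mathcal Q$. Let $\varphi$ be the test that rejects if the empirical frequency of some $E_q$ exceeds its probability under $f$ by more than $\varepsilon/8$. Let $\mathcal V=\{g:\|A_hg-A_hf\|_1>\varepsilon\}$. If $g\in\mathcal V\cap\mathcal G$ and $q$ approximates $A_hg$, the probability of $E_q$ under $g$ exceeds that under $f$ by at least $7\varepsilon/16-\varepsilon/16\ge\varepsilon/4$. By Hoeffding's inequality,
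$$
\E_f\varphi\le\#\mathcal Q\,e^{-n\varepsilon^2/32},\qquad
\sup_{g\in\mathcal V\cap\mathcal G}\E_g(1-\varphi)\le e^{-n\varepsilon^2/32}.
$$

{\bf 4. Conclusion.} For $g\in\mathcal B$, the laws of $Y$ under $g$ and under $f$ are within $Cn^{-2}$ in total variation. By Bayes' formula,
$$
\int\E_g[(1-\varphi)\,\Pi(\mathcal V\mid Y)]\,\Pi(dg)=\int_{\mathcal V}\E_g(1-\varphi)\,\Pi(dg).
$$
Restricting the left-hand integral to $\mathcal B$, we get
$$
\E_f\Pi(\mathcal V\mid Y)\le\E_f\varphi+Cn^{-2}+\frac{e^{-n\varepsilon^2/32}+\Pi(\mathcal G^c)}{\Pi(\mathcal B)}\le\frac Cn
$$
for large $C_2$. Finally, $\varepsilon\le Cn^{\eta/2}(nh^s)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:post}]
If $nh^s<1$, the claim is trivial because $D_r\le2$. Otherwise apply Theorem~\ref{th:stab} with $\eta'=\eta\min(1,s)/2$ in place of $\eta$, and with $N=1/\eta$. We have $h^{-\eta'}\le n^{\eta/2}$, $h^N\le1/n$ and $r\ge h^{1-\eta'}$. So
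$$
D_r(f,g)\le Cn^{\eta/2}\|A_hf-A_hg\|_1+C/n\qquad(g\in\PP).
$$
Let $\varepsilon=C_3n^\eta(nh^s)^{-1/2}$ with $C_3$ large. Proposition~\ref{prop:forward} gives $\E_f\Pi(D_r(f,g)>\varepsilon\mid Y)\le C/n<\varepsilon^2$, which is \eqref{eq:kyfan}. By convexity of $D_r$, the posterior mean has risk at most $\varepsilon+2C/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wass}]
Replacing every $\bar g_j$ by $f$ in \eqref{eq:glue} gives $G_{r_J}*f$. This is within $Cr_J$ of $f$ in the norm $\|\cdot\|_{\rm BL}$. Let $\psi$ be $1$-Lipschitz with $|\psi|\le1$. For $j\ge1$ we have $G_{r_{j-1}}=G_{r_j}*G_t$ with $t\le2r_j$, so
$$
\int\psi\cdot\big[(G_{r_j}-G_{r_{j-1}})*(\bar g_j-f)\big]
=\int(\psi-G_t*\psi)\cdot\big[G_{r_j}*(\bar g_j-f)\big]\le Cr_jD_{r_j}(\bar g_j,f).
$$
Hence
$$
W_1(\hat f,f)\le2\|\tilde f-f\|_{\rm BL}\le C\Big\{D_{r_0}(\bar g_0,f)+\sum_{j=1}^Jr_jD_{r_j}(\bar g_j,f)+r_J\Big\}.
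$$
By Theorem~\ref{th:post}, the first term has expectation at most $Cn^{-1/2+(1+s/2)\eta}$. Since $r_j\le n^\eta h_j$, each term of the sum has expectation at most
$$
Cn^{2\eta}\,h_j\min\{1,(nh_j^s)^{-1/2}\}\le Cn^{2\eta-1/\max(2,s)} .
$$
There are at most $C\log n\le Cn^\eta$ such terms, and $r_J\le2n^{\eta-1}$. The result follows because $\max(3,1+s/2)\le m+2$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:above}}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We use Assouad's method. For small $t$, choose $x_1,\dots,x_{2k}\in S$ at mutual distances at least $t$, with $k\ge ct^{-s}$. For $0<\delta\le1/2$ and $\sigma\in\{-1,1\}^k$, put
$$
f_\sigma=\frac1{2k}\sum_{j=1}^k\big\{(1+\delta\sigma_j)\,\delta_{x_j}+(1-\delta\sigma_j)\,\delta_{x_{k+j}}\big\}.
$$
If $\sigma$ and $\sigma'$ differ in $l$ places, then $f_\sigma-f_{\sigma'}$ has total variation norm $2\delta l/k$, and $W_1(f_\sigma,f_{\sigma'})\ge t\delta l/k$. Let $C_1$ be such that $G_1$ gives mass at least $3/4$ to the ball of radius $C_1/2$. If $t=C_1r$, integrating over the disjoint open balls of radius $t/2$ around the $x_i$ gives $D_r(f_\sigma,f_{\sigma'})\ge\delta l/k$.

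Let $q_i$ be the density of one observation when $f=\delta_{x_i}$, with respect to any common dominating measure. The density under $f_\sigma$ is at least $(4k)^{-1}\sum_iq_i$. So the $\chi^2$ divergence caused by changing $\sigma_j$ is at most
$$
\chi_j=\frac{4\delta^2}{k}\int\frac{q_j^2+q_{k+j}^2}{\sum_iq_i},\qquad\text{and}\qquad
\frac1k\sum_{j=1}^k\chi_j\le\frac{4\delta^2}{k^2}\int\max_iq_i .
$$
The last integral is at most $2k$ for any observation scheme, including direct observation. If $0<h\le1$, it is also at most $Ch^{-m}$, since $p$ and $\pi$ are bounded. Take
$$
\delta=c\min\big\{1,(\max(k,k^2h^m)/n)^{1/2}\big\}
$$
with $c$ small. Then $\chi_j\le1/(2n)$ for at least half of the indices. The Kullback--Leibler divergence is at most the $\chi^2$ divergence. By Pinsker's inequality, changing one of these $\sigma_j$ therefore changes the probability of any event depending on the sample by at most $1/2$.

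If $\sigma$ is uniformly distributed, any estimator of $\sigma$ thus makes at least $k/8$ errors on average. Apply this to the $\sigma$ for which $f_\sigma$ is closest to $\hat f$. The maximal risk is at least $t\delta/16$ in $W_1$, and at least $\delta/16$ in $D_r$ when $t=C_1r$. This proves the bound for $D_r$. For $W_1$, take $t$ to be a small constant if $s\le2$, and a small multiple of $n^{-1/s}$ if $s>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:above}]
{\bf 1. Complete data.} We may assume $nr^{2s-m}\ge1$. Let
$$
\phi(z)=c_{d,m}\int_{\R^m}|\zeta|^{d-m}e^{-|\zeta|^2/2}e^{i\zeta\cdot z}\,d\zeta .
$$
For uniform $u$, the vector $u\zeta$ is uniform on the sphere of radius $|\zeta|$. In polar coordinates we see that $\int\phi(u^Tx)\,du=G_1(x)$ for a suitable constant $c_{d,m}$. The derivatives of $|\zeta|^{d-m}e^{-|\zeta|^2/2}$ up to order $m$ are integrable. Hence $|\phi(z)|\le C\br z^{-m}$, and $\phi(z)^2\le C\br z^{-m-1}$.

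Put $t=(r^2-h^2)^{1/2}\in[r/2,r]$ and
$$
\Gamma(x)=\frac1{nt^d}\sum_{i=1}^n\phi\Big(\frac{U_i^Tx-Z_i}{t}\Big).
$$
An observation has the law of $(U,U^TX')$, with $X'\sim G_h*f$ independent of $U$ (and $X'\sim f$ if $h=0$). So the error $\mathcal E=\Gamma-G_r*f$ has mean zero. The variables averaged in $\Gamma(x)$ are bounded by $Cr^{-d}$. Inequality \eqref{eq:trans} holds here for all $x,y\in\R^d$, so their second moment is at most $Cr^{-2d}I(x)$, where $I(x)=\E\br{(x-X')/r}^{-m}$. Let $\ell=\log n$ and
$$
b(x)=Cr^{-d}\big\{(\ell I(x)/n)^{1/2}+\ell/n\big\}.
$$
For large $C$, Bernstein's inequality gives $\E_f(|\mathcal E(x)|-b(x))_+\le Cr^{-d}n^{-d-1}\le C/n$.

For $S\in\SC(s,C_0)$, let $S^+$ be its $\ell r$-neighbourhood. Define the seminorm $\|\psi\|_*=\sup_S\int_{S^+}|\psi|$. By the covering property,
$$
{\rm vol}(S^+)\le C\ell^dr^{d-s},\qquad{\rm vol}(S^+\cap B(y,Rr))\le C\ell^dr^dR^s\quad(y\in\R^d,\ R\ge1).
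$$
Sum the second bound over dyadic $R\le1/r$, and use the first at larger distances. This gives $\int_{S^+}I\le C\ell^{d+1}r^{d+m-s}$. All the sets $S^+$ lie in $B(0,1+\ell)$. By the Cauchy--Schwarz inequality,
$$
\E_f\|\mathcal E\|_*\le\|b\|_*+\frac{C\ell^d}{n}
\le C\ell^{d+1}\Big\{(nr^{2s-m})^{-1/2}+\frac1{nr^s}\Big\}\le C\ell^{d+1}(nr^{2s-m})^{-1/2}.
$$
Choose $\hat f$ in a countable dense subset of $\FF(s,C_0)$ so that it minimises $\|\Gamma-G_r*\hat f\|_*$ to within $1/n$. Each of $G_r*f$ and $G_r*\hat f$ has mass at most $C/n$ outside the $\ell r$-neighbourhood of the corresponding support. Therefore
$$
D_r(\hat f,f)\le2\|G_r*(\hat f-f)\|_*+C/n\le4\|\mathcal E\|_*+C/n ,
$$
which proves the first part.

\medskip
{\bf 2. Limited angle.} Adding noise cannot reduce the minimax risk, so we may take $h=0$. Let $e$ be a unit vector orthogonal to $V$. Let $t_*\le1/2$ be a small constant, to be chosen below. Let $\mathcal C\subset[0,t_*]$ be the Cantor set obtained by repeatedly keeping the two end intervals of relative length $2^{-1/\gamma}$. For $\gamma=1$ it is the whole interval. The set
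$$
S=\{x+te:\ x\in V,\ |x|\le1/2,\ t\in\mathcal C\}
$$
belongs to $\SC(m+\gamma,C_0)\subset\SC(s,C_0)$ for large enough $C_0$.

Let $j$ be the least integer such that $J=2^j-1\ge\log_2(4n)$. The $2^j$ left endpoints of the intervals of generation $j$ are at mutual distances at least $t_*2^{-j/\gamma}\ge c(\log n)^{-1/\gamma}$. They carry a nonzero signed measure whose moments of degree $0,\dots,J-1$ vanish. After normalisation, this measure is $\nu_+-\nu_-$ for two probability measures with disjoint supports.

Take a fixed smooth probability density on the unit ball of $V$, rescale it to radius $1/(2J)$, and let $b$ be its $J$-fold convolution. Then $b$ is supported in the ball of radius $1/2$. Placing one derivative on each factor shows that $\|\partial_v^Jb\|_1\le(CJ|v|)^J$ for $v\in V$. Let $f_\pm\in\PP(S)$ be the law of $x+te$, with independent $x\sim b$ and $t\sim\nu_\pm$.

If $p(u)>0$, there is $v_u\in V$ with $u^Tv_u=u^Te$ and $|v_u|\le1/c_1$. Given $U=u$, the observation is then $u^T(x+tv_u)$. So the total variation norm of the difference between its two conditional laws is at most
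$$
\Big\|\int b(\cdot-tv_u)\,(\nu_+-\nu_-)(dt)\Big\|_1\le\frac{2\,(CJt_*/c_1)^J}{J!}\le2^{1-J}\le\frac1{2n}.
$$
The first inequality follows from Taylor's formula and the vanishing moments. The second holds if $t_*$ is small enough, independently of $n$. Hence the probability of any event depending on $Y$ differs under $f_+$ and $f_-$ by at most $1/4$.

The supports of $f_+$ and $f_-$ are at distance at least $c(\log n)^{-1/\gamma}$. So $W_1(f_+,f_-)$ is at least this large, and $D_r(f_+,f_-)\ge1$ when $r$ is at most a small multiple of this distance. Le Cam's two-point bound gives both claims.
\end{proof}

\end{document}
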